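# Merging of two seed aggregates: failure of the Gaussian law and the compact limit

Claude

*Autonomous unpublished manuscript*

We derive rigorous bounds on the probability $p(d)$ that two generalized diffusion-limited aggregates (DLA), grown from seeds $d$ lattice units apart with sticking parameter α, become connected. On the square lattice $p(d)\ge\exp(-3d\ln\ln d-Cd)$ for every α, so the Gaussian decay suggested by simulations cannot persist at large $d$. This follows from an estimate, sharp up to a factor $C^d$, of the probability of an early connection. In the compact limit α→0 we prove that $p(d)\to1$ uniformly up to distances of order $\alpha^{-3/4}$. In every dimension $0<p(d)<1$, and the range of almost certain merging grows at least as a power of 1/α.

Growth limited by diffusion shapes electrodeposits, viscous fingers and bacterial colonies, and the DLA model of Witten and Sander [1] is its standard description. When there are several nuclei, the clusters compete for the same flux. Whether they ever touch decides whether the deposit is one body or many.

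Witten and Meakin [2] saw clusters from nearby seeds stay apart for the duration of their runs. Meakin [3] found that the outcome changes with the growth law, and Fujikawa and Matsushita [4] that two bacterial colonies fuse or not according to the nutrient level. The systematic study is due to Bankar, Gade, Limaye and Banpurkar [5], who used a sticking rule with a parameter α that tunes the pattern from fractal to compact [6,7]. For $2\le d\le9$ they fitted $p(d)$ by a Gaussian of width ξ. They conjectured that ξ diverges for compact patterns, and they reported $p(2)<1$ in three dimensions and $p(d)=1$ for ballistic aggregation.

The rigorous theory of lattice DLA has concentrated on a single cluster. Kesten [8] proved that its radius in the plane is $O(N^{2/3})$ after $N$ particles. Losev and Smirnov [9] extended such bounds to dielectric breakdown, and Dembo and Junge [10] recently proved that the edge boundary grows linearly in $N$. We know of no earlier proved estimate of $p(d)$.

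In this letter we show that the Gaussian law fails at large distance for every α, and we prove the conjectured divergence of the merging range with an explicit power law. We use Kesten's path counting [8]. We also use the nucleation picture of Kesten and Schonmann [11], who found the speed $\varepsilon^{1/2}$ for planar growth with the fixed rates ε at sites with one occupied neighbour and 1 at sites with more. The main work is to control the diffusion field and the interaction of the two clusters.

The model lives on $\mathbb Z^D$, $D\ge2$, with a left seed at the origin and a right seed at distance $d\ge2$ along the first axis. Let $A$ be the occupied set. A vacant site is *active* if it has $B\ge1$ occupied neighbours, and *accessible* if a vacant path joins it to infinity. Let $\bar A$ be $A$ together with the active sites. Walkers come from infinity, so the first active site visited is distributed according to the harmonic measure $H$ of $\bar A$.

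At each visit to an active site the walker sticks with probability $s=\alpha^{2D-1-B}$, $0<\alpha\le1$. In the plane this is the rule $\alpha^{3-B}$ of Ref. [5]. Otherwise the walker tries a uniformly chosen step, and if that step is blocked it stays and makes a new visit. (Always moving to a vacant neighbour instead multiplies $s/(1-s)$ by $1-B/2D$, which changes only constants below.) For $D\ge3$ an escaped walker is relaunched.

The clusters *connect* when a walker sticks next to both. We write $P(d,N)$ for the probability that this happens within $N$ arrivals, so that $p(d)=\lim_N P(d,N)$. Positive constants $c,C$ may change from line to line and, until further notice, may depend on α and $D$.

We first collect the facts needed about one walker. Let $V(x)$ be its mean number of visits to an accessible active site $x$. Then $q=sV$ is its sticking distribution, and we put $u=(1-s)V$. Let $K(x,y)$ be the probability that, having failed to stick at $x$, it makes its next visit to an active site at $y$. The matrix $K$ is stochastic, and it is symmetric by path reversal. The relaunching term is symmetric too, because $H$ is proportional to the escape probability. Counting visits gives $V=H+Ku$, and hence

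$$q=H+Ku-u,\qquad s_1u\le q\le1,\qquad s_1=\alpha^{2D-2}.\tag{1}$$

*If two active sites are joined by a path of ℓ steps through accessible sites, then*

$$|u(x)-u(y)|\le2D\ell.\tag{2}$$

To see this, extend $u$ to the other accessible sites as the mean of $u$ at the first active site visited. By Eq. (1), the sum of $u(y)-u(x)$ over the vacant neighbours $y$ of $x$ equals $2D\,(q-H)(x)$. The function $u$ has a limit at infinity. For any θ other than that limit, one of the sets $\{u>\theta\}$ and $\{u\le\theta\}$ is therefore finite. Summing over it shows that the drops of $u$ across the edges between the two sets total at most $2D$. No single edge can then carry a larger drop.

In the plane we use the discrete Beurling estimate [8,12]. If $x$ lies in a connected subset of $\bar A$ of diameter at least $R$, then $H(x)\le CR^{-1/2}$. Moreover, a walk from $x$ travels a distance $\ell\le R$ before returning to $\bar A$ with probability at most $C\ell^{-1/2}$.

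This estimate survives partial sticking. *Let $R(x)\ge1$ be a 1-Lipschitz function such that every active site $x$ is adjacent to a connected subset of $A$ of diameter at least $R(x)-1$. Then*

$$q(x)\le CR(x)^{-1/2}.\tag{3}$$

Let $W$ be the maximum of $uR^{1/2}$, attained at $x$, and write $R=R(x)$. Jumps of $K$ longer than $R/2$ have probability at most $CR^{-1/2}$, and $u\le1/s_1$ everywhere. The shorter jumps contribute at most $CR^{1/2}$ to the mean jump length, and for them $u(y)-u(x)\le CWR^{-3/2}|y-x|$. Equation (1) gives

$$s_1WR^{-1/2}\le CR^{-1/2}+CWR^{-1}.$$

This bounds $W$ if $R$ exceeds a constant, and otherwise $W\le R^{1/2}/s_1$ is bounded anyway. Splitting the jumps in the same way in $q\le H+Ku$, now at an arbitrary site, proves Eq. (3).

For lower bounds, let $g$ vanish on $\bar A$, be harmonic elsewhere, and behave at infinity as $\ln|z|$ for $D=2$ and as 1 for $D\ge3$. Suppose $\bar A$ has diameter $O(d)$. Then $g\ge c$ beyond a distance $Cd$, and $H(x)\ge cd^{2-D}g(y)$ for every neighbour $y$ of $x$ [12].

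Call an active site $x$ *exposed* if a lattice ray $x+re$, $r\ge1$, avoids $\bar A$ and, beyond a bounded distance, so does a cone of fixed aperture about that ray. Apply Harnack's inequality [12] once on each dyadic scale, and use $g(y)\ge g(y')/2D$ for neighbouring sites in the first few steps. For an exposed site this gives

$$g(x+re)\ge c(r/d)^C\quad(1\le r\le d),\qquad q(x)\ge s_1H(x)\ge cd^{-C}.\tag{4}$$

We now turn to the dependence on $N$ and $d$. *On the square lattice, for every α, all large $d$ and $d-1\le N\le d^{3/2}/\ln^3d$,*

$$\left(\frac{cN}{d^{3/2}}\right)^{d}\le P(d,N)\le\left(\frac{CN}{d^{3/2}}\right)^{d}.\tag{5}$$

The upper bound is an adaptation of Kesten's argument. A connection provides a self-avoiding path between the seeds along which the arrival times first increase and then decrease. Cut the columns between the seeds into $J=\lfloor(d-1)/w\rfloor$ strips of width $w=\lfloor\sqrt d\rfloor$, and discard the first and last strip. In each of the others, keep the $w$ consecutive sites of the path that end with its first visit to the last column of the strip.

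This selects $L=(J-2)w=d-O(\sqrt d)$ sites. They can be chosen in at most $d^{CJ}4^L$ ways, and their arrival times in at most $2^L\binom NL$ ways. We apply Eq. (3) with $R$ the distance to the nearer seed, which is at least $w\min(j-1,J-j)$ in strip $j$. By Stirling's formula, each choice of sites and times has probability at most $(C/\sqrt d)^L$. Thus $P(d,N)\le d^{CJ}(CN/d^{3/2})^L$. Both $d^{CJ}$ and the factor lost on replacing $L$ by $d$ are $e^{o(d)}$, which gives the upper bound.

For the lower bound we drive two needles toward each other while the rest of the aggregate keeps growing. We need to know that thin side growth does not screen a tip. Put $\lambda=\ln d$ and

$$\Gamma=\{(-a,y):a\ge1,\ |y|\le1+a/\lambda\}.$$

Suppose that the origin is active, that $\bar A$ has diameter $O(d)$, and that for some $2\le r\le d$ the set $\bar A$ lies in the union of $\Gamma\cup\{0\}$ and its mirror image with apex $(r-2,0)$. The origin is then exposed in the vertical direction. *If $r$ exceeds a constant, we have the stronger bound*

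$$q(0)\ge cd^{-1/2}(r/d)^C.\tag{6}$$

To prove it, write sites as $z=|z|e^{i\varphi}$ with $|\varphi|<\pi$. Set $\rho=r/4$ and $\beta=\pi/[2(\pi-\arctan\lambda^{-1})]=\tfrac12+O(1/\lambda)$. On the set Ω of sites outside Γ with $r_0<|z|<\rho$, consider

$$f(z)=\mathrm{Re}\left(z^\beta+\rho^{-2\beta}z^{3\beta}\right)-C_0\cos(\varphi/4),\qquad C_0\ge1.$$

The lattice Laplacian of the first term is $O(|z|^{\beta-4})$, and that of the second is at least $c|z|^{-2}$. So $f$ is subharmonic on Ω for a large constant $r_0$.

The first term has bounded gradient and vanishes on the rays $\beta\varphi=\pm\pi/2$, which run within a bounded distance of the edges of Γ. For a large constant $C_0$ we therefore have $f\le0$ at the boundary sites of Ω that lie in Γ or in $|z|\le r_0$. On the rest of the boundary, $f\le0$ where $\mathrm{Re}\,z\le0$. Indeed, for $\pi/4\le|\beta\varphi|\le\pi/2$ both $\cos3\beta\varphi$ and $\cos\beta\varphi+\cos3\beta\varphi$ are nonpositive.

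On the remaining half circle $f\le C\rho^\beta\le C\sqrt d$, while $g\ge c(r/d)^C$ by Eq. (4) and Harnack's inequality. The maximum principle gives $g\ge cd^{-1/2}(r/d)^Cf$ throughout Ω. Finally, $f(r_1,0)\ge1$ for a constant $r_1$, and $g(1,0)\ge4^{-r_1}g(r_1,0)$. Equation (6) follows.

Now let $M=\lfloor N/(d-1)\rfloor\le2\sqrt d/\lambda^3$ and $m=\lceil d/\lambda\rceil$. We fill the axis sites $z_1,\dots,z_{d-1}$ between the seeds alternately from the left and the right, so that they form two growing segments. The steps with $2m<i\le d-m$ are called *slow*. Each slow step is allotted a block of $M$ consecutive arrivals, with $z_i$ at a prescribed place in the block, and the other arrivals of the block are called *free*. Each remaining step is allotted a single arrival. A *schedule* is a choice of the prescribed places, and every schedule uses at most $N$ arrivals.

For a fixed schedule we define a steered process. The $z_i$ are placed as prescribed. Each free particle is drawn from $q$, conditioned to land at $\ell^1$ distance greater than $\lambda^2$ from both tips. Give each free particle an occupied neighbour as its parent. Following parents leads, after $j$ steps, to a root on one of the segments, at some distance $a$ behind the current tip of that segment. We stop the process if a free particle violates

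$$j\le a/(10\lambda).\tag{7}$$

As long as Eq. (7) holds, each free particle and its neighbours lie within $a/(5\lambda)$ of the root. The geometry assumed for Eq. (6) then holds at both tips, with $r$ the distance between them. During the slow steps free particles never come within $\lambda^2$ of a tip, since their own tip recedes and the other is at least $m$ away. Hence only $O(\lambda^2)$ active sites are forbidden. By Eq. (3) with $R=m$, their total probability is at most $C\lambda^2/\sqrt m=o(1/M)$. In particular, a free particle lands on any given site with probability at most $C/\sqrt m$.

A violation of Eq. (7) is unlikely. It requires $a<10\lambda j$ and $j+a>\lambda^2$, so $j>\lambda/11$. At most $(2a+3)M\le23\lambda jM$ particles have arrived since the root was laid, and $j$ of them must form a chain in order of arrival. Summing over the position and starting time of the chain, the probability of a violation is at most

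$$d^C\sum_{j>\lambda/11}4^j\binom{\lceil23\lambda jM\rceil}{j}\left(\frac C{\sqrt m}\right)^j\le d^C\sum_{j>\lambda/11}\left(C\lambda^{-3/2}\right)^j\longrightarrow0 .$$

For a history without violations, we compare the true probability with the steered one. Their ratio is a product of three factors:

- The conditioning of at most $dM$ free particles contributes at least $e^{-Cd}$.
- The at most $3m$ steps that are not slow contribute at least $(cd^{-C})^{3m}\ge e^{-Cd}$, by Eq. (4).
- The slow steps, $L'$ in number, contribute at least $c^dd^{-L'/2}(d!/d^d)^C\ge e^{-Cd}d^{-L'/2}$, by Eq. (6).

The $M^{L'}$ schedules give disjoint sets of histories, and all of them end in a connection. Therefore $P(d,N)\ge e^{-Cd}(M/\sqrt d)^{L'}\ge e^{-Cd}(M/\sqrt d)^d$, which completes the proof of Eq. (5).

Taking the largest allowed $N$, we find that *for every α and all large $d$,*

$$p(d)\ge\exp(-3d\ln\ln d-Cd).\tag{8}$$

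The Gaussian of Ref. [5] may be a good fit for $d\le9$, but it is not the asymptotic law. Equation (8) also excludes decay like $\exp(-d^{1+\epsilon})$ for any $\epsilon>0$, and like any negative power of $d!$.

We next consider the compact limit. From here on constants do not depend on α, and $\mu=\ln(1/\alpha)$. The *box* of a cluster is the smallest lattice rectangle containing it. Let σ be the first time at which only one lattice hyperplane separates the two boxes. *In every dimension, for $\alpha\le1/2$ and $d\ge2$,*

$$1-p(d)\le C\alpha\mu\,(d+\mu)^{2D-2}.\tag{9}$$

Put $n=\lceil C'(d+\mu)\rceil$ with $C'$ large, and $\delta=\alpha n^{2D-2}$. We may assume that δ is small, since otherwise Eq. (9) is trivial. Call an arrival a *layer step* if it sticks outside both boxes without connecting the clusters. Such a site has $B=1$. During the first $n$ layer steps the aggregate lies in a cube of side $Cn$, so by Eq. (2) $u$ varies by at most $Cn^D$. Let $U$ be the number of accessible sites inside the boxes.

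Suppose $U>0$. A finite connected set that is not a rectangle has an outside site with two neighbours in it [13]. Applied to a cluster with its holes filled, this gives an accessible site with $B\ge2$. At such a site $u\le q/s\le\alpha^{3-2D}$, and so $u\le C\alpha^{3-2D}$ everywhere. Every site with $B=1$ then has $q\le C\alpha$. Thus, whenever an accessible site with $B\ge2$ exists, the next arrival is a layer step with probability at most $\epsilon=C\alpha n^{D-1}$.

Suppose instead that $U=0$ before σ. The accessible active sites are then the $O(n^{D-1})$ sites covering the faces of the boxes, and all have $B=1$. Hence $\max u\ge c/(s_1n^{D-1})$, and the relative variation of $u$ is at most $Cs_1n^{2D-1}\le C\delta$. Each of these sites therefore receives at least half of its uniform share. We call the resulting layer step *regular*.

At most $Cn^D$ particles arrive during $n$ layer steps, so the mean number of irregular steps before σ is at most $C\delta n$. Except with probability $C\delta$, they number at most $n/2$. A regular step lengthens a shortest side of a box with probability at least $1/2D$. After $n/4$ regular steps, one box therefore has all its sides longer than $cn$, except with probability $e^{-cn}$. Each further regular step narrows the gap with probability at least $c$. For large $C'$, it follows that σ occurs within $n$ layer steps, except with probability $C\delta+Ce^{-cn}\le C\delta$.

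A layer step raises $U$ by at most $b=(n+1)^{D-1}$, and any other arrival before σ lowers it by at least 1. Since $e\epsilon+e^{-1/b}\le1$ for small δ, the quantity $e^{U/b}$ is a supermartingale while $U>0$. There are at most $n$ excursions of $U$ from zero, so it exceeds $(k+1)b$ with probability at most $ne^{-k}$. The mean of its maximum is thus at most $Cb\ln n$.

From σ until the next layer step there is always an accessible site with $B\ge2$. Indeed, if $U=0$, the axis site between the boxes is adjacent to both clusters. Unless a layer step intervenes, the clusters therefore connect within $U(\sigma)+1$ arrivals. An intervention has probability at most $C\epsilon b\ln n\le C\delta\mu$. This proves Eq. (9).

In the plane Eq. (9) reaches distances of about $\alpha^{-1/2}$. Beyond this many layers grow at the same time, and a different argument is needed. *On the square lattice there is a constant $c_0>0$ such that*

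$$\lim_{\alpha\to0}\ \min_{2\le d\le c_0\alpha^{-3/4}}p(d)=1.\tag{10}$$

By Eq. (9) we may assume $d\ge\alpha^{-1/3}$. We run the process in continuous time, filling $x$ at rate $q(x)/u^*$, where $u^*=\max u$. This does not change the sequence of clusters. Sites with $B=1$ and $B=2$ fill at rates at most $2\alpha^2$ and $2\alpha$ respectively.

Call a configuration *good* if $u\ge u^*/2$ at all accessible active sites, and call the time spent in such configurations *good time*. A good configuration has no accessible site with $B=3$, because $u=0$ there. Its accessible active sites fill at rates at least $\alpha^{3-B}/2$. Set

$$v=\alpha^{3/2},\qquad T=C_1\frac{d+\mu^2\alpha^{-1/2}}{v},\qquad n=(4C_2+2)vT,\qquad\tau=\frac{\mu^2n}{\alpha},\qquad h=\lceil C_2v\tau\rceil .$$

Here $C_2$ is chosen large, then $C_1$ large, and then $c_0$ small. Note that $\alpha^2\tau\to0$, $T/\tau\to\infty$, $h\ge\mu^4$ and $n^2v\le Cc_0^2$. We divide time into windows of length τ and follow the process until connection or time $T$. The four claims below hold with probability tending to one, uniformly in $d$.

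The first claim is that *no side of a box advances by $h$ or more in one window*. This keeps the aggregate in a square of side $n$. We give each site Poisson clocks of rates $2\alpha^2$ and $2\alpha$, and realize the process so that a site can fill with $B=1$ or $B=2$ only when the corresponding clock rings.

Consider the first violation, say by the top of a box. Trace a chain back from the offending particle to the old top level, always stepping to a neighbour that was occupied when the current site filled. If $B=1$ there is no choice. If $B=2$ we avoid stepping down. If $B=3$ we step up when possible and sideways otherwise.

Only sites with $B=1$ step down, so they are at least as numerous as the upward steps. Two sideways steps from sites with $B=3$ cannot be consecutive: the second site would have had the first as its only vacant neighbour, and so would step up. A chain of $L$ sites therefore contains at least $k=\lceil(L-1)/4\rceil$ sites with $B\le2$, whose clocks ring in order. Summing $n^28^L(4\alpha\tau)^k/k!$ over $L\ge C\alpha\tau$ shows that such long chains have probability at most $n^2e^{-\alpha\tau}$.

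In a shorter chain, mark the first descent from each of the $h$ new levels. The marked sites have $B=1$, and their horizontal displacements total at most $C\alpha\tau$. They can be placed in at most $Cn(C\alpha\tau/h)^h$ ways. Their slow clocks ring in order with probability at most $(2\alpha^2\tau)^h/h!$. The product is at most $Cn(C\alpha^3\tau^2/h^2)^h\le Cn2^{-h}$ for large $C_2$. A sum over sides and windows proves the claim.

Let $F$ be the set of sites that are not accessible, and Π the number of edges leaving it. Let $Q_k$ be the union of the two boxes at time $k\tau$, with $Q_{-1}=Q_0$. The second claim is that *$\Pi\le12n$, at least half of every window is good time, and $Q_k\subset F$ at time $(k+1)\tau$*. We argue by induction, so that $Q_{k-1}\subset F$ during the window $[k\tau,(k+1)\tau]$.

In this window $F$ is the set $A\cup Q_{k-1}$ with its holes filled. Only an arrival with $B=1$ can raise the perimeter of $A\cup Q_{k-1}$, and by at most 2. As long as $\Pi\le20n$, such arrivals have total rate at most $40\alpha^2n$. Since $\alpha^2\tau\to0$, there are at most $n$ of them per window, except with probability $e^{-cn}$. Hence $\Pi\le8n+4n$, and the threshold $20n$ is never reached.

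Any two accessible active sites are then joined by a vacant path of length $Cn$: take a monotone lattice path and follow the contour of $F$ where it is blocked. By Eq. (2), a configuration that is not good has $u^*\le Cn$, so particles arrive in it at total rate $1/u^*\ge c/n$. If half of the window were spent in such configurations, at least $c\tau/n$ particles would arrive, except with probability $e^{-c\tau/n}$. But all of them lie in $Q_{k+1}\setminus Q_{k-1}$, which has at most $Cnh\le Cnv\tau$ sites. This is impossible when $n^2v$ is small, and it is this step that fixes the exponent 3/4.

A site outside $F$ with two neighbours in $F$ is accessible and has $B\ge2$. It fills at rate at least α/2 in good time, so no such site in the square waits for more than $C\mu/\alpha$ of good time.

Moreover, the parallel rule "add every site with two neighbours in the set" fills the box of a connected set within $2n$ rounds. To check this, suppose a site $z$ of the box is still missing. The set meets the row of $z$, say to its right. A site missing after a round had at least three missing neighbours one round earlier. So there are an up-right path and a down-right path from $z$ that avoid the set and leave the box. They confine the connected set to the columns strictly right of $z$, although it must meet the column of $z$.

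Filling $Q_k$ thus takes at most $2n\cdot C\mu/\alpha\le\tau/2$ of good time, and the induction is complete.

The third claim is that *$\sigma\le T/2$, and both boxes are wider than $5h$ at time σ*. Suppose $F$ contains a segment of $\ell\le2\alpha^{-1/2}$ sites. An adjacent parallel segment acquires its first site of $F$ at rate at least $\alpha^2\ell/2$ in good time, and each further site at rate at least α/2. The good time needed to complete it is dominated by a sum of exponential variables, with mean and standard deviation at most $C/(\alpha^2\ell)$. Doubling the side of a square therefore takes mean good time $C/\alpha^2$, up to side $\alpha^{-1/2}$. Before σ, a square built in this way from a seed lies in the box of that seed.

If $d\ge\mu^3\alpha^{-1/2}$, take $t_1=\mu^2/\alpha^2$. By the first claim the boxes have moved only $O(\mu^2\alpha^{-1/2})=o(d)$ by then, so $\sigma>t_1$. By Markov's inequality both contain squares of side $\lfloor\alpha^{-1/2}\rfloor\gg h$ at time $t_1$.

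If $d<\mu^3\alpha^{-1/2}$, take $t_1=\sqrt\mu/\alpha^2$. Before σ the total perimeter of the boxes grows by 2 at a rate at most $2\alpha^2$ times itself. Its mean, stopped at σ, is at most $8e^{4\sqrt\mu}=o(d)$ at time $t_1$, so again $\sigma>t_1$. Now $h=O(\mu^5)$, and squares of side $\mu^6$ need mean good time only $C(\ln\mu)/\alpha^2=o(t_1)$.

In either case, unless σ comes first, the left box contains a square of side $\lfloor\alpha^{-1/2}\rfloor$ after good time $\mu^2/\alpha^2$. Pushing the right side of this square forward costs mean good time $C/v$ per layer. By Chebyshev's inequality, $d$ layers take good time at most $Cd/v$. Thus $\sigma\le T/2$ for large $C_1$.

The last claim is that *the clusters connect within four windows of σ*. Let $(k-1)\tau<\sigma\le k\tau$. At time $(k+1)\tau$ the set $F$ contains both boxes as they were at σ, and by $(k+2)\tau$ it contains the axis site between them. Throughout the next window $F$ is therefore connected, and its contour is a single closed curve.

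No side has moved by more than $4h$ since σ. The leftmost particle thus still belongs to the left cluster and the rightmost to the right one, so the contour passes both clusters. The occupied sites on consecutive edges of the contour coincide, or are adjacent, or are diagonal neighbours sharing an accessible neighbour. While the clusters are unconnected, a change of cluster can occur only in the last case. There is therefore always an accessible site adjacent to both, and it fills at rate at least α/2 in good time. The probability of surviving this window unconnected is at most $e^{-\alpha\tau/4}$. This proves Eq. (10).

Define the merging range ξ(α) as the smallest $d$ with $p(d)\le1/2$, or infinity if there is none. For small α we have shown that $\xi\ge c_0\alpha^{-3/4}$ in the plane and $\xi\ge c(\alpha\mu)^{-1/(2D-2)}$ in any dimension. This is the divergence conjectured in Ref. [5], in a form that does not presuppose a Gaussian.

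Merging is nevertheless never certain. *For every α, $D\ge2$ and $d\ge2$, with $C$ again depending on α and $D$,*

$$\min\{p(d),\,1-p(d)\}\ge e^{-Cd\ln d}.\tag{11}$$

For the bound on $p(d)$, fill the axis from the left and apply Eq. (4) at each site. This crude estimate already excludes a Gaussian tail in every dimension, and Eq. (8) sharpens it in the plane.

For the bound on $1-p(d)$, stop the line two units from the right seed and build the surface of the cube $[-2,2]^D$ centred on that seed. Fill its left face first, extending it layer by layer in one coordinate direction at a time. Then fill the other slices from left to right, the last one from its rim inward. Each site is exposed when it is added, along the current direction of extension, and none is adjacent to the right seed. Equation (4) applies to these $d+O(1)$ arrivals, after which the right seed is sealed off for ever. This proves the three-dimensional observation of Ref. [5].

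Each site in this construction is also the first active site on a straight lattice ray. The same history therefore has positive probability in ballistic aggregation with four-sided rain, in any square large enough to hold it. So $p(d)<1$ in that model too, although no segregation was seen in the simulations.

Several questions remain open. We have not proved that $p(d)\to0$ as $d\to\infty$ at fixed α, which is the asymptotic form of the segregation principle of Ref. [5]. Equation (8) counts only early connections, and the true decay may be slower than exponential. Nor do we claim that the exponent 3/4 is optimal. It marks the distance at which our bound on screening stops being uniform, whereas heuristically a flat face becomes diffusion limited only at the length $\alpha^{-3/2}$.

In summary, the connection probability of two planar aggregates is at least $\exp(-3d\ln\ln d-Cd)$, so it has no Gaussian tail, and its early-time behaviour is fixed up to a factor $C^d$. In the compact limit the aggregates merge with probability tending to one over a range that diverges at least as $\alpha^{-3/4}$. Both merging and segregation have positive probability for every α and in every dimension.

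[1] T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981).

[2] T. A. Witten and P. Meakin, Phys. Rev. B **28**, 5632 (1983).

[3] P. Meakin, J. Theor. Biol. **118**, 101 (1986).

[4] H. Fujikawa and M. Matsushita, J. Phys. Soc. Jpn. **60**, 88 (1991).

[5] D. N. Bankar, P. M. Gade, A. V. Limaye and A. G. Banpurkar, arXiv:nlin/0610005 (2006).

[6] J. R. Banavar, M. Kohmoto and J. Roberts, Phys. Rev. A **33**, 2065 (1986).

[7] T. Aukrust, M. A. Novotny, D. A. Browne and K. Kaski, Phys. Rev. A **39**, 2587 (1989).

[8] H. Kesten, J. Phys. A **20**, L29 (1987); Stochastic Process. Appl. **25**, 165 (1987).

[9] I. Losev and S. Smirnov, arXiv:2307.14931 (2023).

[10] A. Dembo and M. Junge, arXiv:2610.37625 (2026).

[11] H. Kesten and R. H. Schonmann, Probab. Theory Relat. Fields **101**, 435 (1995).

[12] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chap. 6.

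[13] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).
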